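# Classifying Elimination Scoring Rules by Independence of Clones and by Respect for Cohesive Majorities

Claude

*Autonomous unpublished manuscript*

*Manuscript: December 2026*

**Abstract.** Delemazure and Peters showed that Approval-IRV, their extension of Instant Runoff Voting (IRV) to ballots with ties, is the only monotone elimination scoring rule that is both independent of clones and respects cohesive majorities. We determine what each of the two axioms implies on its own, for arbitrary real scores.

Among rules that decide two-candidate elections by majority, those that are independent of clones form an explicit seven-parameter family, together with an exceptional family that scores the three-candidate round differently. On linear orders we classify the clone-independent rules without any assumption. IRV is the only nontrivial monotone one, which settles a question of Freeman, Brill, and Conitzer.

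A rule respects cohesive majorities exactly when every round uses either approval scores or scores of one other explicit kind, and no two consecutive rounds are of the second kind.

It follows that the characterization of Approval-IRV needs no monotonicity, and needs the majority axiom only for up to four candidates. The number four is optimal.

## 1 Introduction

Instant Runoff Voting (IRV) removes a candidate with the fewest first places, and repeats until one candidate is left. If voters may rank candidates equally, one has to decide how to count a shared first place. *Approval-IRV* gives a full point to every candidate who shares it. It is an *elimination scoring rule*: a rule that assigns positional scores in each round and removes a candidate with the lowest total.

Delemazure and Peters [2024] single out Approval-IRV using two axioms. *Independence of clones* [Tideman, 1987] forbids the outcome to change when a candidate is replaced by several similar ones. *Respect for cohesive majorities* protects a majority whose members share a top choice. Their main theorem says that no other elimination scoring rule with monotone scores satisfies both. The proof interleaves the axioms, so it does not reveal which rules satisfy just one of them. In this paper we treat the axioms separately.

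**Prior discussion in the literature.** Elimination scoring rules were studied by Smith [1973]. Freeman, Brill, and Conitzer [2014] characterize IRV on linear orders by a clone axiom that constrains the entire elimination order. They ask whether other nontrivial rules appear when the axiom constrains only the winners, as in Tideman's definition. Delemazure and Peters recall this question and avoid it by using their majority axiom. For each of their axioms they also give one rule that satisfies it but fails the other.

Boehmer, Bredereck, and Peters [2023] and Lederer [2026] characterize sequential scoring rules through reinforcement axioms, again for rules that output rankings. Goto [2026] classifies one-round scoring rules under a related clone condition. Berker et al. [2025] and Delemazure [2026] study stronger clone axioms. We know of no classification of elimination scoring rules under either of the two axioms considered here.

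**Our results.** Our first result concerns clones. Once the last round is a majority vote, the axiom reduces an infinite-dimensional space of scoring systems to two explicit polyhedra (Theorem 3.2). On ballots with at least three indifference classes, a candidate's score may depend only on whether it is at the top, in the middle, or at the bottom, and on whether it is tied. For linear orders we obtain the following answer to Freeman et al.

> **Theorem 3.3 (monotone case).** *On linear orders, the only monotone elimination scoring rules that are independent of clones are IRV and the rule that always elects everyone.*

Without monotonicity there are further rules, and we list them all. The theorem becomes false under any fixed bound on the number of candidates (Proposition 3.4).

Our second result concerns majorities. In a *doubling* round, only top choices score, and a sole first place counts, roughly, twice as much as a shared one.

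> **Theorem 4.2 (informal).** *An elimination scoring rule respects cohesive majorities if and only if every round is an approval round or a doubling round, and every doubling round is followed by an approval round.*

From the two classifications we derive a stronger form of the theorem of Delemazure and Peters.

> **Theorem 5.1 (in part).** *Among elimination scoring rules with arbitrary real scores, only Approval-IRV is independent of clones and respects cohesive majorities in elections with at most four candidates.*

## 2 Preliminaries

*Weak orders.* A *ballot* is a weak order $C_1\succ\dots\succ C_k$ on a finite set $C$ of $m$ candidates, where $m$ can be arbitrarily large. Its *order type* is $(|C_1|,\dots,|C_k|)$. It is *linear* if $k=m$ and *dichotomous* if $k=2$. We call $C_1$ the *top* class, $C_k$ the *bottom* class, and the other classes *middle* classes. A candidate is *alone* if its class is a singleton, and *tied* otherwise.

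A *profile* is a nonempty multiset of ballots. Our rules are unaffected by replicating the electorate, so we allow nonnegative rational weights. Functions of ballots are extended linearly to profiles. We write $P-c$ for $P$ with $c$ deleted, and $M_{cd}$ for the majority margin of $c$ over $d$. To *symmetrize* a profile over $X\subseteq C$ is to average it over all permutations of $X$.

*Scoring systems.* A *scoring system* assigns a vector $s(\tau)\in\mathbb R^k$ to each order type $\tau$ of length $k$. A ballot of type $\tau$ gives the score $S_c=s(\tau)_j$ to each $c\in C_j$. We write $\bar S_X$ for the average score of the members of $X$. The system is *monotone* if all its vectors are non-increasing. We do not assume this.

*Level $m$* of a system consists of its vectors for $m$ candidates. Two systems are *equivalent* if they differ by adding a constant to each vector and multiplying each level by a positive number. Scores of completely indifferent ballots are irrelevant, and we take them to be $0$.

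*Voting rules.* Let $L(P)$ be the set of candidates with the lowest score in $P$. The *elimination scoring rule* $f$ elects the only candidate if $m=1$, and otherwise
$$f(P)=\bigcup_{c\in L(P)}f(P-c).$$
Thus a candidate wins if it survives in some *run*, that is, for some way of breaking ties. Equivalent systems give the same rule. Approval-IRV uses $(1,0,\dots,0)$ for every type.

Level 2 is equivalent to $(1,0)$, $(0,1)$, or $(0,0)$. In the first case we say that $f$ has a *majority final*. The second case reduces to the first by reversing all ballots, which preserves independence of clones. In the third case, $f$ never selects a single winner among two or more candidates.

*Axioms.* A set $X\subseteq C$ is a *clone set* if on each ballot, each candidate outside $X$ is above all of $X$, tied with all of $X$, or below all of $X$. Let $\hat P$ be the profile in which $X$ is contracted to one candidate $x$. We write $S$ for scores in $P$ and $\hat S$ for scores in $\hat P$. A rule is *independent of clones* if replacing the members of $X$ in $f(P)$ by $x$ always yields $f(\hat P)$.

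For candidates $a\ne d$, let $\chi_{ad}=1$ on ballots whose top class contains $a$ but not $d$, and $\chi_{ad}=-1$ on all other ballots. A rule *respects cohesive majorities* if $\chi_{ad}(P)>0$ implies $d\notin f(P)$. Both definitions are restatements of those used by Delemazure and Peters.

## 3 Independence of clones

For elimination rules, the axiom can be checked one round at a time.

**Lemma 3.1.** *An elimination scoring rule is independent of clones if and only if, for every $P$ and every clone set $X$ with $2\le|X|<|C|$:*

- **(C1)** *$f(\hat P-a)\subseteq f(\hat P)$ for all $a\in L(P)\setminus X$;*
- **(C2)** *if $L(P)\cap X=\emptyset$, then $\bigcup_{a\in L(P)}f(\hat P-a)=f(\hat P)$.*

*Both conditions hold for $P$ if*

- **(C0)** *$\hat S_a-\hat S_b=S_a-S_b$ and $\hat S_x-\hat S_a\ge\bar S_X-S_a$ for all $a,b\notin X$.*

*Proof.* Contracting the remaining clones in $P-\ell$ gives $\hat P$ if $\ell\in X$, and $\hat P-\ell$ otherwise. Suppose the axiom holds for fewer candidates. Then the contraction of $f(P)$ is the union of the sets $f(\hat P-a)$ for $a\in L(P)\setminus X$, together with $f(\hat P)$ if $L(P)$ meets $X$. The equivalence follows by induction.

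Under (C0) we have $L(P)\setminus X\subseteq L(\hat P)$, and $L(P)=L(\hat P)$ if $L(P)\cap X=\emptyset$. This gives (C1) and (C2). ∎

Condition (C0) is a variant of the argument used by Tideman for IRV and by Delemazure and Peters for Approval-IRV. Our main task is to find out to what extent it is necessary.

### 3.1 Weak orders

Consider scoring systems of the following form. Ballots with at least three classes are scored according to Table 1.

| | top | middle | bottom |
|---|:-:|:-:|:-:|
| alone | $1$ | $0$ | $\gamma$ |
| tied | $\alpha$ | $\mu$ | $\beta$ |

*Table 1. Scores on ballots with at least three classes.*

For $m\ge4$, the type $(1,m-1)$ has vector $(p,0)$, the type $(m-1,1)$ has vector $(r,0)$, and all other dichotomous types have vector $(q,0)$. For $m=3$, we have $s(1,2)=(p',0)$ and $s(2,1)=(r',0)$. Put
$$\alpha^*=\max(\alpha,\tfrac12),\qquad\beta^*=\max(\beta,\tfrac\gamma2).$$

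**Theorem 3.2.** *An elimination scoring rule with a majority final is independent of clones if and only if its scoring system is equivalent to one of the above form that satisfies*
$$\begin{gathered}0\le\gamma<2,\quad\alpha\le1,\quad\mu\le0,\quad\beta\le\min(\gamma,1),\\ p>0,\quad r\le q\le p,\quad p\ge\alpha^*-\beta,\quad r\le\alpha-\beta^*,\end{gathered}\tag{A}$$
*and at least one of the following two conditions:*
$$p'=p,\quad r'=r;\tag{B1}$$
$$\begin{gathered}\gamma\le1,\quad\alpha=\tfrac12,\quad\beta=\tfrac\gamma2,\quad q=\tfrac{1-\gamma}2,\\ p'>0,\quad|p'-p|\le p-1+\gamma,\quad|r'-r|\le-r.\end{gathered}\tag{B2}$$

*Proof sketch.* The winner need not reveal who was eliminated first. We use symmetric profiles to obtain partial information about the scores of linear ballots. This suffices to build a "ladder" profile, in which a candidate that narrowly survives the first round collects a geometrically growing number of votes and wins. The ladder shows that (C0) is necessary whenever $\hat P$ has at least four candidates, which yields Table 1 and most of (A). With three candidates, a change in the first elimination can be hidden because $x$ wins anyway. This accounts for (B2). The full proof is in Appendices A.1 and A.2. ∎

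Approval-IRV has $\gamma=\mu=\beta=0$ and all other parameters equal to $1$. The second clone-independent rule given by Delemazure and Peters has $\gamma=\mu=\beta=0$ and all other parameters equal to $\frac12$. We call it the *half-point rule*.

### 3.2 Linear orders

In this subsection, rules are defined, and the axiom is imposed, only on linear profiles.

**Theorem 3.3.** *An elimination scoring rule on linear orders is independent of clones if and only if there are $t,\gamma\ge0$ such that every level $m\ge3$ is equivalent to $(t,0,\dots,0,\gamma)$, and level 2 is equivalent to*

1. *$(1,0)$, with $\gamma<2t$; or*
2. *$(0,1)$, with $t<2\gamma$; or*
3. *$(0,0)$, with $\gamma\le2t$ and $t\le2\gamma$.*

*In particular, the only monotone such rules are IRV and the rule that always elects everyone.*

The proof is in Appendix A.3. The parameter $\gamma$ does affect the outcome. Take $t=1$ and a majority final, with three voters $a\succ b\succ c$, two voters $b\succ c\succ a$, and two voters $c\succ a\succ b$. The set of winners is $\{a,c\}$ if $\gamma=0$, it is $\{c\}$ if $\gamma>0$, and it is $\{a\}$ if $\gamma<0$.

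Our proof uses profiles with arbitrarily many candidates. This cannot be avoided.

**Proposition 3.4.** *Let $\eta=2^{-N}$. The monotone rule with vectors $(1,0,\dots,0,-\eta)$ is independent of clones on linear profiles with at most $N$ candidates.*

*Proof.* We check (C1) and (C2) for a profile of total weight 1. Contraction preserves the scores of non-clones, and $\hat S_x=|X|\bar S_X$. So (C0) holds if no score in $P$ is negative.

Otherwise, let $a\in L(P)\setminus X$. Write $F(T)$ for the weight of the ballots of $\hat P$ whose first choice is in $T$. Then $F(\{a\})<\eta$. Start with $T=\{a\}$, and keep adding candidates $c$ with $F(\{c\})\le F(T)+\eta$ as long as possible. Each addition at most doubles $F(T)+\eta$. So at the end $F(T)<2^N\eta=1$, and some candidate is outside $T$.

As long as only members of $T$ have been deleted from $\hat P$, the remaining members score at most $F(T)$, and all other candidates score more. Hence all of $T$ is eliminated first, and $f(\hat P)=f(\hat P-T)=f(\hat P-a)$. ∎

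## 4 Respecting cohesive majorities

**Definition 4.1.** A level is an *approval level* if it is equivalent to the corresponding level of Approval-IRV. Level $m\ge3$ is a *doubling level* if, up to equivalence, each type $\tau$ with at least two classes has vector $(w_\tau,0,\dots,0)$, with $w_\tau$ as in Table 2.

| order type $\tau$ | $w_\tau$ |
|---|:-:|
| top class of size 1, at least three classes | $2$ |
| $(1,m-1)$ | any value in $[1,2]$ |
| top class of size between $2$ and $m-2$ | $1$ |
| $(m-1,1)$ | any value in $[0,1]$ |

*Table 2. Weights at a doubling level.*

For example, splitting one point equally among the top choices is a doubling level when $m=3$. The restriction on the type $(2,1)$ already occurs as a step in the proof of Delemazure and Peters.

**Theorem 4.2.** *Let $2\le N\le\infty$. An elimination scoring rule respects cohesive majorities on all profiles with at most $N$ candidates if and only if, for every integer $2\le m\le N$, either level $m$ is an approval level, or level $m$ is a doubling level and level $m-1$ is an approval level.*

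*Proof.* We prove sufficiency here and necessity in Appendix A.4.

Fix distinct $a,b,d$ and write $\chi=\chi_{ad}$. Let $A_c=1$ if $c$ is in the top class after deleting $a$, and $A_c=0$ otherwise. We claim that at a doubling level every ballot satisfies
$$S_a-S_b\ \ge\ \chi+A_d-A_b.\tag{1}$$
Let $T$ be the top class of the ballot.

- If $T=\{a\}$, the right side is at most 2, and it equals 1 if the ballot is dichotomous.
- If $T=\{b\}$, the right side is $-2$.
- If $T=C\setminus\{a\}$ or $T=C\setminus\{b\}$, the right side is $-1$ or $0$, respectively.
- Otherwise the left side is $\mathbf 1_T(a)-\mathbf 1_T(b)$, while $A_b=\mathbf 1_T(b)$ and $\chi+A_d\le\mathbf 1_T(a)$.

In each case Table 2 gives (1).

Now suppose that $\chi(P)>0$ and that $d$ wins in some run. Deleting candidates other than $a$ and $d$ cannot decrease $\chi$. So $\chi>0$ in the round in which $a$ is eliminated. That round is not at an approval level, where $S_a-S_d\ge\chi$. Hence it is at a doubling level, and (1) gives $A_d<A_b$ for every other remaining candidate $b$. The next round is at an approval level and therefore eliminates $d$, a contradiction. ∎

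## 5 Characterization

We now combine the two classifications. For $m\ge3$, let
$$\theta_m=\frac{s(2,1,\dots,1)_1-s(2,1,\dots,1)_2}{s(1,\dots,1)_1-s(1,\dots,1)_2},$$
where both types have $m$ candidates. This is the value of a first place shared by two candidates, relative to a sole first place. By Theorem 4.2, it is well defined for rules that respect cohesive majorities.

**Theorem 5.1.** *For an elimination scoring rule $f$ with arbitrary real scores, the following are equivalent.*

1. *$f$ is Approval-IRV.*
2. *$f$ is independent of clones, and respects cohesive majorities on profiles with at most four candidates.*
3. *$f$ respects cohesive majorities, and $\theta_m$ does not depend on $m$.*

*In statement 2, "four" cannot be replaced by "three".*

*Proof.* Theorems 3.2 and 4.2 show that statement 1 implies statement 2.

Assume statement 2. Then $f$ has a majority final, so Theorem 3.2 applies. Suppose level 4 is a doubling level. Then $r\le\frac12$ in the normalization of Table 1, and level 3 is an approval level, so $r'=1$. This contradicts both (B1) and (B2), since (B2) implies $r'\le0$. Hence level 4 is an approval level, which gives $\gamma=\mu=\beta=0$ and $\alpha=p=q=r=1$. Now (B2) fails, so (B1) holds and all levels are approval levels. This gives statements 1 and 3.

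Assume statement 3. We have $\theta_m=1$ at approval levels and $\theta_m\le\frac12$ at doubling levels. One of levels 3 and 4 is an approval level, so all levels are.

Finally, the half-point rule is independent of clones, and all its levels $m\ge3$ are doubling levels. By Theorem 4.2, it respects cohesive majorities for up to three candidates, but not for four. ∎

Delemazure and Peters ask whether a natural rule outside the class of elimination scoring rules satisfies both axioms. We observe that *Descending Acquiescing Coalitions* (DAC), due to Woodall [1997], does. Its good behavior with clones on truncated rankings is folklore, and we only verify the weak-order versions of the axioms.

Let $n(T)$ be the weight of the ballots that rank every member of $T$ weakly above every non-member. Let $\pi(c,d)=\max\{n(T):c\in T,\ d\notin T\}$, and say that $c$ *defeats* $d$ if $\pi(c,d)>\pi(d,c)$. DAC, with ties broken in all possible ways, elects the undefeated candidates.

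**Proposition 5.2.** *DAC is independent of clones and respects cohesive majorities, and it is not an elimination scoring rule.*

*Proof.* List all sets $T$ by non-increasing $n(T)$. If $c$ defeats $d$, then the first set that separates them contains $c$. So the defeat relation is contained in a lexicographic order, and is acyclic.

If $\chi_{ad}>0$, then $\pi(a,d)\ge n(\{a\})$ exceeds half of the total weight, while $\pi(d,a)$ is less than half. So $d$ is defeated.

If $T$ contains some but not all members of a clone set $X$, then every ballot counted in $n(T)$ is counted in both $n(T\cup X)$ and $n(T\setminus X)$. So contraction preserves $\pi(c,d)$ unless $c,d\in X$. By acyclicity, some clone is defeated by no other clone. Independence of clones follows.

With four voters $a\succ b\succ c$, three voters $b\succ a\succ c$, and two voters $c\succ b\succ a$, candidate $a$ defeats the IRV winner $b$. So DAC is not Approval-IRV, and Theorem 5.1 gives the last claim. ∎

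## 6 Conclusion and Future Work

The two axioms play different roles. Independence of clones forces all rounds with at least four candidates to be scored alike, but leaves considerable freedom in the treatment of ties. Respect for cohesive majorities nearly determines each round, but lets the rounds differ from one another.

One degenerate case is not covered. On weak orders, we have not classified the clone-independent rules whose last round is always a tie, that is, those that never choose a single winner. It would also be interesting to know which further axiom separates Approval-IRV from rules such as DAC when no scoring structure is assumed.

## References

- R. E. Berker, S. Casacuberta, I. Robinson, C. Ong, V. Conitzer, and E. Elkind. 2025. From independence of clones to composition consistency: A hierarchy of barriers to strategic nomination. arXiv:2502.16973.
- N. Boehmer, R. Bredereck, and D. Peters. 2023. Rank aggregation using scoring rules. In *Proceedings of AAAI*.
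- T. Delemazure. 2026. Independence of approximate clones. arXiv:2601.20779.
- T. Delemazure and D. Peters. 2024. Generalizing Instant Runoff Voting to allow indifferences. arXiv:2404.11407.
- R. Freeman, M. Brill, and V. Conitzer. 2014. On the axiomatic characterization of runoff voting rules. In *Proceedings of AAAI*.
- L. Goto. 2026. Characterizing the plurality rule via clone invariance. arXiv:2608.18798.
- P. Lederer. 2026. Characterizations of sequential scoring rules in rank aggregation. arXiv:2612.04276.
- J. H. Smith. 1973. Aggregation of preferences with variable electorate. *Econometrica* 41, 1027–1041.
- T. N. Tideman. 1987. Independence of clones as a criterion for voting rules. *Social Choice and Welfare* 4, 185–206.
- D. R. Woodall. 1997. Monotonicity of single-seat preferential election rules. *Discrete Applied Mathematics* 77, 81–98.

## A Delayed Proofs

Symmetrizing over a clone set $X$ gives every clone the score $\bar S_X$. It changes neither $\hat P$ nor the scores of non-clones. For two given non-clones $a,b$, we write
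$$D=S_a-S_b,\qquad\hat D=\hat S_a-\hat S_b.$$
We first deal with profiles that have only one non-clone.

**Lemma A.1.** *Let $f$ have a majority final, let $m\ge3$ and $X=C\setminus\{a\}$, and put $h=S_a-\bar S_X$. Then (C1) and (C2) hold for all profiles with clone set $X$ if and only if*
$$h(u)>0\quad\text{and}\quad h(u)+h(v)\ge0$$
*whenever $a$ is alone at the top of $u$ and alone at the bottom of $v$.*

*Proof.* If an inequality fails, take $u$, or $(k+1)u+kv$ for large $k$, and symmetrize over $X$. Then $a\in L(P)$ although $M_{ax}>0$, which violates (C1).

Conversely, every ballot with clone set $X$ is such a $u$, such a $v$, or completely indifferent. So the inequalities give $h(P)>0$ if $M_{ax}>0$, and $h(P)\ge0$ if $M_{ax}=0$. Hence $a\in L(P)$ implies $x\in f(\hat P)$, and $L(P)=\{a\}$ implies $f(\hat P)=\{x\}$. ∎

### A.1 Proof of Theorem 3.2: necessity

Let $f$ be independent of clones and have a majority final. By Lemma A.1, the vector $(s_1,\dots,s_m)$ of the linear type and its mean $\bar s$ satisfy
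$$s_1>\bar s,\qquad s_1+s_m\ge2\bar s.\tag{2}$$
For $m=3$, write the vector as $(t,0,\gamma)$. Then (2) says that $2t>\gamma\ge-t$, so $t>0$. We scale it to $(1,0,\gamma)$, with $-1\le\gamma<2$.

The *gaps* of the linear vector are the numbers $s_i-s_{i+1}$. Call a linear profile *balanced* if each ballot has the same weight as its reverse. Deleting candidates preserves balance. All margins of a balanced profile vanish, so both finalists of any run are winners.

Let $F_c$ be the weight of the ballots ranking $c$ first. If $m\ge3$ and the gaps are $(1,e,\dots,e,-\gamma)$, then pairing each ballot with its reverse shows that
$$S_c-S_d=(1+\gamma)(F_c-F_d)\quad\text{in balanced profiles.}\tag{3}$$

**Step 1.** *There is a number $e$ such that, after scaling, the gaps are $(1,e,\dots,e,-\gamma)$ at every level $m\ge3$.*

We use induction on $m$. Let $m\ge4$. Declare no candidate *special* if $m=4$, one candidate $z$ special if $m$ is odd, and two candidates $z,z'$ special if $m\ge6$ is even. Partition the other, *ordinary* candidates into pairs, two of which are $\{a,b\}$ and $X$. Define a balanced profile $Z$ as follows, using only linear orders in which each ordinary pair is adjacent.

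- If $m=4$, let $Z$ be the uniform distribution on these orders.
- If $m$ is odd, let $Z$ be the uniform distribution on those with $z$ first or last.
- If $m\ge6$ is even, let $Z=2Z_1+Z_2$. Here $Z_1$ is the uniform distribution on those with $z,z'$ adjacent, and $Z_2$ is the uniform distribution on those with $z,z'$ at the two ends.

The symmetries of $Z$ act transitively on the ordinary candidates. By (2), special candidates have at least the average score. So $a,b\in L(Z)$. In $\hat Z$, no candidate has fewer first places than $a$ and $b$, so (3) at level $m-1$ gives $a,b\in L(\hat Z)$.

Some ordinary candidate reaches the final in some run on $Z$. This is clear unless the last three candidates are $z$, $z'$, and an ordinary candidate. In that case each of the three has first-place weight 1, so they tie by (3), and $z$ can be eliminated. By symmetry, $a\in f(Z)$. Contracting $\{a,b\}$ and then $X$ gives $a\in f(Z-b)$ and $a\in f(\hat Z-b)$.

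For each ballot $v$ of $Z$ with $a\succ b$, let $v'$ be $v$ with $a$ and $b$ exchanged. Consider
$$P=Z+\sum_v\delta_v(v-v')$$
for small rationals $\delta_v$ of either sign. The perturbation moves the scores of $a$ and $b$ by opposite amounts, and changes no other score. Also $P-b=Z-b$. If $D(P)\ge0$, then $b\in L(P)$, so $a$ wins. If $D(P)<0$, then $L(P)=\{a\}$, so $a$ loses. The same reasoning applies to $\hat P$. Therefore
$$\sum_v\delta_vD(v)\ge0\iff\sum_v\delta_v\hat D(v)\ge0.$$

The linear form on the right is nonzero, so the two forms are positive multiples of each other. Scale level $m$ to make them equal. Now $D(v)$ is the gap at which $\{a,b\}$ sits in $v$. This is the first, the last, or an interior gap exactly when the same is true in $\hat v$. For $m=4$, this determines the first and last gaps, and we define $e$ as the remaining one. For $m\ge5$, the pair $\{a,b\}$ occurs at every gap, which completes the induction.

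**Step 2.** *We have $\gamma>-1$.*

Suppose $\gamma=-1$. Up to constants, the linear vectors at levels 3 and 4 are $(1,0,-1)$ and $(1+\frac e2,\frac e2,-\frac e2,-1-\frac e2)$. In this step we replace $x$ by a strictly ranked pair $X$ and symmetrize over $X$.

Let $\hat Z$ consist of $a\succ b\succ x$, $b\succ x\succ a$, and $x\succ a\succ b$. All three candidates win in $\hat Z$, but deleting any one of them leaves a unique winner. In $Z$ we have $(S_a,S_b,\bar S_X)=(-\frac e2,\frac e2,0)$. So (C2) forces $e=0$.

Now let $\hat P$ be $6\hat Z$ plus three ballots $b\succ a\succ x$ and two ballots $b\succ x\succ a$. Then
$$(\hat S_a,\hat S_b,\hat S_x)=(-2,5,-3),\qquad(S_a,S_b,\bar S_X)=(-2,5,-\tfrac32).$$
So $L(P)=\{a\}$. But $f(\hat P-a)=\{b\}$, whereas $f(\hat P)=f(\hat P-x)=\{a\}$. This violates (C1).

**The ladder.** Let $\rho=\frac32$ and $n\ge1$. The balanced profile $\Lambda_n$ on $\{a,b,c_1,\dots,c_n,y\}$ consists of the following linear ballots and their reverses. The dots are filled in arbitrarily.
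$$\begin{aligned}1&:\ a\succ b\succ\dots\succ y\\1&:\ b\succ a\succ\dots\succ y\\\rho^i&:\ c_i\succ a\succ b\succ\dots\succ y\qquad(1\le i\le n).\end{aligned}$$
Initially $F_a=F_b=1$, $F_{c_i}=\rho^i$, and $F_y=3\rho^n-1$. Suppose that $b$ and some, but not all, of the $c_j$ are deleted, and that $i$ is the least remaining index. Then
$$F_{c_i}=\rho^i,\qquad F_a\ge2+\sum_{1\le j<i}\rho^j=2\rho^i-1,\qquad F_y=3\rho^n-1.\tag{4}$$
By (3) and Step 2, $L(\Lambda_n)=\{a,b\}$. Once $b$ is eliminated, both $a$ and $y$ score strictly more than some $c_i$ in every round until the final.

**Step 3.** *Let $v$ be a ballot on at least five candidates with a clone pair $Y$. Contracting $Y$ preserves the score difference of any two non-clones $a,b$.*

Suppose not, say $D(v)<\hat D(v)$. Name the candidates of $\hat v$ as in a ladder $\Lambda_n$, with $Y$ contracted to $y$. Let $Z$ be obtained from $\Lambda_n$ by replacing $y$ with the strictly ranked pair $Y$ and symmetrizing over $Y$. Then $Z$ is balanced, and each clone has first-place weight $(3\rho^n-1)/2>1$. So $L(Z)=\{a,b\}$.

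Let $u$ be a linear ballot that begins with $a\succ b$ and ends with $Y$, and let $u'$ be $u$ with $a,b$ exchanged. Choose rationals $k,k'\ge1$ with $D(v)<k'-k<\hat D(v)$. Then $W=v+ku+k'u'$ satisfies
$$D(W)<0<\hat D(W),\qquad M_{ay}(\hat W)>0.$$

Let $P=Z+\varepsilon W$ for a small rational $\varepsilon>0$. Then $L(P)=\{a\}$, so $a$ loses in $P$. In $\hat P$, candidate $b$ is eliminated first, and the strict comparisons in the ladder persist. So $a$ meets $y$ in the final and wins, a contradiction.

Apply this step to a linear ballot in which $a$, $Y$, $b$ are consecutive. Contraction removes one interior gap between $a$ and $b$, so $e=0$. Thus all linear vectors with $m\ge3$ may be taken to be $(1,0,\dots,0,\gamma)$.

**Step 4.** *The scoring system has the form described in Section 3.1.*

There is nothing left to prove for $m=3$, so let $m\ge4$. By Step 3, each dichotomous type has the same score difference as $(1,3)$, $(2,2)$, or $(3,1)$, according to which of its classes are singletons. This defines $p,q,r$.

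Given $a\succ b$ on a ballot, the other candidates lie in five *zones*: above $a$, tied with $a$, strictly between $a$ and $b$, tied with $b$, and below $b$. The *pattern* of the pair is the set of nonempty zones. Call the pair *rich* if at least two zones are nonempty.

Any zone with at least two members contains a clone pair of the ballot, namely two tied candidates or two consecutive singletons. For a rich pair, Step 3 therefore lets us shrink each nonempty zone to one candidate, since at least four candidates always remain. So *the score difference of a rich pair depends only on its pattern.*

The *kind* of a candidate is the cell of Table 1 that it belongs to. A *pivot* is the middle member of three consecutive singleton classes. Let $z$ be a pivot, and let $c$ lie outside those three classes. The pair $\{c,z\}$ is rich, and its pattern is determined by the kind of $c$ and by whether $c$ is above or below $z$. In fact $S_c-S_z$ depends only on the kind of $c$:

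- If $c$ is alone, the pattern occurs in a linear order. So the value is $1$, $0$, or $\gamma$, as in Table 1.
- If $c$ is tied at the top or at the bottom, its side of $z$ is determined. Call the values $\alpha$ and $\beta$.
- If $c$ is tied in the middle, consider the type $(1,1,1,2,1,1,1)$. Its two pivots have equal scores, by comparison with a linear order. So both sides give the same value $\mu$.

Now take $a\succ b$ on any ballot with at least three classes. One of the zones above, between, or below is nonempty.

If the pair is rich, replace the contents of that zone by three singleton classes. This preserves the pattern and the kinds of $a$ and $b$, and it creates a pivot. So $S_a-S_b$ agrees with Table 1.

If the pair is not rich, then $a$ and $b$ are both alone. Either the ballot is linear, and we are done, or it has a tied candidate $c$. Then $\{a,c\}$ and $\{b,c\}$ are rich, and $S_a-S_b=(S_a-S_c)-(S_b-S_c)$ again agrees with Table 1. This completes Step 4.

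**Gains.** Suppose that $\hat v$ has at least four candidates. By Step 4, contracting a clone set $X$ of any size preserves score differences between non-clones. So the *gain*
$$g(v)=(\bar S_X-S_a)-(\hat S_x-\hat S_a)$$
does not depend on the non-clone $a$.

Call a candidate *safe* on a ballot if it is tied or in a middle class. A safe candidate can be replaced by any number of clones with gain 0: enlarge its class if it is tied, and rank the clones linearly otherwise.

**Step 5.** *If $\hat v$ has at least four candidates, then $g(v)\le0$.*

Suppose $g(v)>0$. Fix a rational $\eta$ with $0<\eta<g(v)/3$, and let $k=|X|$. At most two candidates of $\hat v$ are not safe, so some non-clone is safe. Cloning it as just described does not change $g(v)$. We may therefore assume that $\hat v$ has $n+3$ candidates, with $n$ as large as we like.

Name these candidates as in $\Lambda_n$, in such a way that $b=x$ and all unsafe candidates other than $x$ are among $c_n$ and $y$. Let $R=\{a,x,c_1,\dots,c_{n-1}\}$. Take $\hat v$ and one linear ballot with $c_n$ first and $y$ last, each with weight 1, and symmetrize over $R$. Call the result $\hat W$, and let
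$$\hat P=\hat W+\varepsilon\Lambda_n,\qquad\varepsilon=\frac\eta{n+1}.$$

*Candidate $a$ wins in $\hat P$.* In every round, $\hat W$ gives equal scores to the remaining members of $R$. By Step 4, the scoring system takes only finitely many values. So the score differences caused by $\hat W$ in any round are bounded by a constant $K$ that does not depend on $n$. Choose $n$ so that
$$\varepsilon(1+\gamma)(\rho^n-1)>K.$$
Then $L(\hat P)=\{a,x\}$ by (3). Eliminate $x$, and consider a later round in which $i$ is the least remaining index. By (4), $y$ scores more than $c_i$. So does $a$: for $i<n$ because $a,c_i\in R$, and for $i=n$ by the choice of $n$.

Hence $a$ and $y$ reach the final. There the ladder contributes margin 0, the linear part of $\hat W$ contributes 1 in favor of $a$, and the rest contributes at least $-1$. So $a\in f(\hat P)$.

*Candidate $a$ loses after cloning.* We replace $x$ by $X$ as follows.

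- The permutations of $R$ that fix $x$ produce copies of $\hat v$ of total weight $1/(n+1)$. In these, clone $x$ as in $v$.
- In all other ballots of $\hat W$, candidate $x$ is safe. Clone it with gain 0.
- In $\Lambda_n$, rank the clones linearly. Here $x$ is first with weight 1 and last with weight 1, so the total gain is $-(1+\gamma)(1-\frac1k)>-3$.

Symmetrize over $X$ to obtain $P$. Its total gain exceeds $(g(v)-3\eta)/(n+1)>0$. So every clone scores more than $a$, and $L(P)=\{a\}$. This contradicts independence of clones.

**Step 6.** *Condition (A) holds.*

In a linear ballot, replace the top, a middle, or the bottom candidate by a tied pair. Step 5 gives $\alpha\le1$, $\mu\le0$, and $\beta\le\gamma$. Replacing the bottom candidate by a strictly ranked pair gives $\gamma\ge0$.

Now let $X\ne C$ have size $k$ and consist of two or more consecutive classes. Since $\mu\le0\le\gamma$, Table 1 gives
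$$\begin{aligned}\bar S_X&\le\max(\tfrac12,\tfrac{k-1}k\alpha)\le\alpha^*&&\text{if $X$ contains the top class,}\\\bar S_X&\le\max(\tfrac\gamma2,\tfrac{k-1}k\beta)\le\beta^*&&\text{if $X$ contains the bottom class.}\end{aligned}\tag{5}$$
The bounds $\alpha^*$ and $\beta^*$ are the suprema. To approach them, take either a strictly ranked pair, or a large tied class at the end of the ballot together with the adjacent singleton.

Apply Step 5 to dichotomous ballots $\hat v$ in which $x$ is alone. If $x$ is at the top, tying all clones gives $q\le p$, and using several classes gives $\alpha^*-\beta\le p$. If $x$ is at the bottom, we obtain $-q\le-r$ and $\beta^*-\alpha\le-r$.

Finally, Lemma A.1 gives $p>0$. Applied to the type $(1,1,k-1)$, it gives $1-\frac{k-1}k\beta>0$ for all $k\ge3$, so $\beta\le1$.

**Step 7.** *If (B1) fails, then (B2) holds.*

Consider profiles on $\{a,b\}\cup X$ with a clone pair $X$. For $c\in\{a,b\}$, put
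$$E=\hat D-D,\qquad\sigma_c=2\bar S_X-S_a-S_b+(1-\gamma)M_{cx}.$$
Then
$$2(\bar S_X-S_a)=\sigma_c+E-\hat D-(1-\gamma)M_{cx}.\tag{6}$$

Let $u_1,u_2,u_3,u_4$ be the ballots $a\succ b\succ X$, $b\succ a\succ X$, $X\succ a\succ b$, and $X\succ b\succ a$, each with the clones strictly ranked and then symmetrized. The functions $E,\sigma_a,\sigma_b$ vanish on each $u_i$. The sum $Z=u_1+u_2+u_3+u_4$ has $\hat D=M_{cx}=0$ and $\hat S_x-\hat S_a=1+\gamma>0$.

Since (B1) fails, some profile has $E>0$. Let $W$ be any such profile, symmetrized over $X$. Fix $c\in\{a,b\}$ and rationals $M\ge0$ and $0<\delta<E(W)$. The pair $(\hat D,M_{cx})$ equals $(1,1)$ on $u_1$ and $(-1,1)$ on $u_2$. So we can add rational multiples of $u_1$ and $u_2$ to $W$ to reach $(\hat D,M_{cx})=(\delta,M)$. Then add a large multiple of $Z$, so that all weights are nonnegative and $x$ has the highest score after contraction. The resulting profile $P$ has $L(\hat P)=\{b\}$ and $D(P)=\delta-E(W)<0$.

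If $\bar S_X>S_a$ in $P$, then $L(P)=\{a\}$, and (C2) gives $f(\hat P-a)=f(\hat P-b)$. Both sets must then be $\{x\}$, which contradicts $M_{cx}\ge0$. So $\bar S_X\le S_a$, and (6) yields
$$\sigma_c(W)+E(W)\le\delta+(1-\gamma)M.$$

Letting $M\to\infty$ shows that $\gamma\le1$. Taking $M=0$ and $\delta\to0$ shows that $\sigma_c+E\le0$ whenever $E>0$. Adding a small multiple of $W$ extends this to profiles with $E=0$. Since we may also exchange $a$ and $b$, we conclude that
$$\sigma+|E|\le0\ \text{ on every ballot, where }\sigma=\max(\sigma_a,\sigma_b).\tag{7}$$

Table 3 lists these quantities for all ballots other than complete indifference. It shows that (7) is equivalent to $\alpha=\frac12$, $\beta=\frac\gamma2$, $q=\frac{1-\gamma}2$, and the last two inequalities of (B2). Finally, $p'>0$ by Lemma A.1. ∎

| ballot | $\sigma$, clones strictly ranked | $\sigma$, clones tied | $\lvert E\rvert$ |
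|---|:-:|:-:|:-:|
| $X\succ a\succ b$ | $0$ | $2\alpha-1$ | $0$ |
| $a\succ b\succ X$ | $0$ | $2\beta-\gamma$ | $0$ |
| $a\succ X\succ b$ | $-2\gamma$ | $2\mu-2\gamma$ | $0$ |
| $X\succ\{a,b\}$ | $\gamma-2\beta$ | $2q-1+\gamma$ | $0$ |
| $\{a,b\}\succ X$ | $1-2\alpha$ | $1-\gamma-2q$ | $0$ |
| $a\succ\{b\}\cup X$ | – | $1-\gamma-p$ | $\lvert p'-p\rvert$ |
| $\{a\}\cup X\succ b$ | – | $r$ | $\lvert r'-r\rvert$ |

*Table 3. Ballots with a clone pair, up to exchanging $a$ and $b$, for $\gamma\le1$.*

### A.2 Proof of Theorem 3.2: sufficiency

Assume (A), and (B1) or (B2). Then (5) holds. Note that (B2) implies
$$1-\gamma\le p'\le2p,\qquad2r\le r'\le0.\tag{8}$$
We verify (C1) and (C2), distinguishing cases by the number of candidates in $\hat P$.

**Case 1: two candidates.** We use Lemma A.1.

Let $a$ be alone at the top of $u$. We claim that $h(u)>0$ and $h(u)\ge\alpha^*-\beta^*$. If $u$ is not dichotomous, then $h(u)=1-\bar S_X$, and the claim follows from (5), because $\gamma<2$, $\beta\le1$, and $\alpha^*\le1$. If $u$ is dichotomous, then $h(u)$ is $p$ or $p'$. The claim then follows from (A), or from (B2) and (8), where $\alpha^*-\beta^*=\frac{1-\gamma}2\ge0$.

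Let $a$ be alone at the bottom of $v$. If $v$ is not dichotomous, then $h(v)\ge\gamma-\alpha^*\ge\beta^*-\alpha^*$. Otherwise $h(v)$ is $-r$ or $-r'$, and the same bound follows from (A) or (8). So $h(u)+h(v)\ge0$.

**Case 2: at least four candidates, or three candidates and (B1).** We check (C0) for each ballot $v$.

If $x$ is tied in $\hat v$, then cloning changes no score. If $x$ is alone and $\hat v$ has at least three classes, then the scores of non-clones are unchanged, and by (A) no clone scores more than $x$.

If $x$ is alone and $\hat v$ is dichotomous, then all non-clones are tied with each other. By (5), the quantity $\bar S_X-S_a$ is at most $\max(q,\alpha^*-\beta)\le p$ if $x$ is at the top. It is at most $\max(-q,\beta^*-\alpha)\le-r$ if $x$ is at the bottom.

**Case 3: three candidates and (B2).** Let $a,b$ be the non-clones. We claim that for every ballot $v$ and each $c\in\{a,b\}$,
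$$\hat S_b-\hat S_a\ge2(\bar S_X-S_a)+(1-\gamma)M_{cx},\tag{9}$$
$$\hat S_x-\hat S_a\ge2(\bar S_X-S_a).\tag{10}$$

Replace $X$ by a pair, strictly ranked if $x$ is alone in $\hat v$ and tied otherwise. This leaves $\hat v$ unchanged. By (5), (B2), and $\mu\le0$, it does not decrease $\bar S_X-S_a$. So it suffices to consider such pairs.

For these, Table 3 gives (7), and then (6) gives (9). For (10), if $\hat v$ is linear, then $\hat S_x=2\bar S_X$ and $\hat S_a=S_a\ge0$. If $a$ and $x$ are tied, both sides vanish. The remaining ballots are $x\succ\{a,b\}$, $a\succ\{b,x\}$, $\{b,x\}\succ a$, and $\{a,b\}\succ x$. On these, (10) reads
$$p'\ge1-\gamma,\qquad-p'\ge-2p,\qquad r'\ge2r,\qquad-r'\ge\gamma-1,$$
all of which follow from (8). This proves the claim.

If $L(P)\subseteq X$, there is nothing to check. So let $a\in L(P)$. Then $\bar S_X-S_a\ge0$, with strict inequality if $L(P)\cap X=\emptyset$.

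Suppose first that $x$ has a positive margin over both $a$ and $b$. Then $f(\hat P-a)=f(\hat P-b)=\{x\}$. By (10), $L(\hat P)$ contains a non-clone, which gives (C1). If $L(P)\cap X=\emptyset$, then (10) shows that $x\notin L(\hat P)$, which gives (C2).

Otherwise $M_{cx}\ge0$ for some $c\in\{a,b\}$. Then (9) and (10) give $a\in L(\hat P)$, and they give $L(\hat P)=\{a\}$ if $L(P)\cap X=\emptyset$. This applies to every non-clone in $L(P)$, so (C1) and (C2) follow. ∎

### A.3 Proof of Theorem 3.3

Suppose first that the rule has a majority final. For necessity, the derivation of (2) and Steps 1 and 2 of Appendix A.1 use only linear ballots. So does Step 3 when $v$ is linear. This gives the vectors $(1,0,\dots,0,\gamma)$ with $-1<\gamma<2$, which is all that Step 5 needs from Step 4 on linear ballots. For linear $v$, Step 5 also uses only linear ballots. Replacing the last candidate by a pair has gain $-\gamma/2$, so $\gamma\ge0$.

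For sufficiency, (C0) holds whenever $\hat P$ has at least three candidates, since the scores of non-clones are preserved and $\hat S_x=|X|\bar S_X\ge\bar S_X$. In Lemma A.1 we have
$$h(u)=1-\frac\gamma{m-1},\qquad h(v)=\gamma-\frac1{m-1}.$$
For $0\le\gamma<2$, these satisfy the required inequalities. This proves case 1, and case 2 follows by reversing all ballots.

Now let level 2 be constant. When there is only one non-clone, (C1) is automatic, and (C2) says that this candidate is never the unique lowest scorer. By symmetrization, this is equivalent to $s_1\ge\bar s$ and $s_m\ge\bar s$ at every level $m\ge3$. Together with (C0), this proves sufficiency in case 3.

For necessity, these inequalities show that level 3 is either constant or equivalent to $(1,0,\gamma)$ with $\frac12\le\gamma\le2$. Steps 1 and 3 use (2) only through $s_1+s_m\ge2\bar s$. They use level 2 only through the fact that a finalist with a nonnegative margin wins. Both facts still hold. So if level 3 is not constant, these steps give $(1,0,\dots,0,\gamma)$ at every level $m\ge3$.

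If level 3 is constant, then in Step 1 with $m=4$ the form on the right vanishes, and hence so does the form on the left. So level 4 is equivalent to $(e,e,0,0)$, and $s_1,s_4\ge\bar s$ forces $e=0$. Repeating Step 1 for $m\ge5$ shows that all levels are constant. This is the case $t=\gamma=0$.

Finally, monotonicity forces $\gamma=0$, which leaves only IRV and the constant system. ∎

### A.4 Proof of Theorem 4.2: necessity

We use Ville's theorem of the alternative: for a real matrix $H$, either $Hx$ is positive in every coordinate for some $x\ge0$, or $y^{\mathsf T}H\le0$ for some nonzero $y\ge0$. In the first case $x$ can be chosen rational. Delemazure and Peters searched for violating profiles by linear programming. Here we analyze the dual certificate that no such profile exists.

The profile with the single ballot $a\succ d$ shows that level 2 is an approval level. Let $3\le m\le N$. Assume inductively that all lower levels are approval or doubling levels, normalized as in Definition 4.1.

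Let $(s_1,\dots,s_m)$ be the linear vector at level $m$, and put $\Delta=s_1-\min_{i\ge2}s_i$. Then $\Delta>0$, since otherwise the top choice of a single voter could be eliminated. Write $s(m-1,1)=(r,0)$.

**Step 1: a dual inequality.** Fix $a\ne d$, and let $B=C\setminus\{a,d\}$ and $\chi=\chi_{ad}$. For a ballot and $1\le j\le m-2$, restrict the ballot to $B'\cup\{d\}$, where $B'\subseteq B$ has size $j$, and compute $S_d-\bar S_{B'}$ at level $j+1$. Let $G_j$ be the average of this quantity over all such $B'$.

No profile makes all of
$$S_d-S_a,\quad\bar S_B-S_a,\quad\chi,\quad G_1,\ \dots,\ G_{m-2}$$
positive. Indeed, after symmetrizing such a profile over $B$, candidate $a$ would be eliminated first and $d$ would lead in every later round, although $\chi>0$. So there are $\kappa,\nu,\lambda,\lambda_1,\dots,\lambda_{m-2}\ge0$, not all zero, such that every ballot satisfies
$$\kappa(S_a-S_d)+\nu(S_a-\bar S_B)\ \ge\ \lambda\chi+\sum_j\lambda_jG_j.\tag{11}$$

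At level $j+1$, let $\omega_j\in\{1,2\}$ be the weight of the linear type, and let $r_j\in[0,1]$ be the weight of the type $(j,1)$. Put $\Omega=\sum_j\lambda_j\omega_j$ and $Q=\sum_j\lambda_jr_j$. Then $0\le Q\le\Omega$. Moreover, $Q=\Omega$ only if level $j+1$ is an approval level whenever $\lambda_j>0$.

Evaluate (11) on four ballots: $\{a\}\cup B\succ d$; $B\cup\{d\}\succ a$; a linear ballot beginning with $a\succ d$; and a linear ballot with $d$ first and $a$ in a lowest-scoring position. This gives, in order,
$$\kappa r\ge\lambda-Q,\qquad(\kappa+\nu)r\le\lambda,\qquad(\kappa+\nu)\Delta\ge\lambda+\Omega,\qquad\kappa\Delta\le\lambda-\Omega.\tag{12}$$

**Step 2: if $\kappa>0$, then level $m$ is an approval level.** The first and last inequalities in (12) give $0<\Delta\le r$. The middle two then give $\Omega=0$, so all $\lambda_j$ vanish. Now $(\kappa+\nu)r\le\lambda\le\kappa r$, so $\nu=0$ and $\lambda=\kappa r$.

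Scale level $m$ so that $r=1$. Then (11) reads $S_a-S_d\ge\chi$, and $a$ and $d$ may be placed anywhere on the ballot. So a top candidate scores at least 1 more than any non-top candidate, and also at most 1 more.

**Step 3: if $\kappa=0$, then level $m-1$ is an approval level, and only top candidates score at level $m$.** By (12), $\Omega\le\lambda\le Q$. So only approval levels have $\lambda_j>0$, and $\lambda=\sum_j\lambda_j$.

The third inequality in (12) shows that $\nu>0$, since otherwise all multipliers would vanish. Also $\lambda>0$. Otherwise (11) would say that $S_a\ge\bar S_B$, which fails on a linear ballot with a member of $B$ first and $a$ in a lowest-scoring position. After scaling the multipliers and level $m$, we have
$$S_a-\bar S_B\ge\chi+\sum_j\lambda_jG_j,\qquad\sum_j\lambda_j=1.\tag{13}$$

Take a ballot with top class $T\ne C$. Put $e_c=S_c-\mathbf 1_T(c)$, and let $e_T$ be the common value of $e_c$ on $T$. Name the candidates so that $d\in T$, and so that $a$ minimizes $e_c$ outside $T$. Then $\chi=-1$, and $G_j=1-|T\cap B|/|B|$ whenever $\lambda_j>0$. So (13) says that $e_a\ge\bar e_B$, the average of $e_c$ over $B$.

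If $|T|=1$, it follows that all non-top candidates have the same score. If $|T|\ge2$, then $B$ meets $T$, and it follows that
$$e_c\ge e_T\quad\text{for all }c.\tag{14}$$
In particular, $r\le1$.

Next take a ballot with top class $\{a,b\}$ and second class $\{d\}$. By (14), the left side of (13) is at most $1-1/|B|$. The right side equals
$$1-\frac1{|B|}+\sum_j\lambda_j\Bigl(1-\frac j{|B|}\Bigr).$$
Since $|B|=m-2$, we get $\lambda_{m-2}=1$. So level $m-1$ is an approval level, and (13) is the average of inequality (1) over $b\in B$.

Finally, let $2\le|T|\le m-2$, and name the candidates so that $a\in T$ and $d\notin T$. Now (13) says that $e_T\ge\bar e_B$. By (14), $e_b=e_T$ for all $b\in B$. There are at least two non-top candidates, so each of them belongs to $B$ for some choice of $d$. Hence these types have vector $(1,0,\dots,0)$, up to a constant.

**Step 4: if $\kappa=0$, then (1) holds for every ballot and every $b\in B$.** For $m=3$, this is (13). Let $m\ge4$, let $K=B\setminus\{b\}$, and fix $c\in K$. Suppose that a ballot $v$ violates (1). This means that the coordinates of
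$$\phi=(S_b-S_a,\ \chi,\ A_d-A_b)$$
have a positive sum on $v$.

By Step 3, on ballots with top classes $\{a,b\}$, $\{d\}$, $\{a,c\}$, and $\{b,d\}$, the vector $\phi$ equals, respectively,
$$(0,1,-1),\quad(0,-1,1),\quad(-1,1,0),\quad(1,-1,0).$$
The nonnegative combinations of these vectors fill the plane of vectors with sum zero. So we can add such ballots to $v$ to obtain a profile $W$ on which all three coordinates of $\phi$ are positive.

Consider the following profile $Z$, in which dots stand for a linear order of the remaining candidates:
$$\begin{aligned}2&:\ \{a,b\}\succ d\succ\cdots&\qquad3&:\ \{a,b\}\cup K\succ d\\2&:\ d\succ\cdots&\qquad3&:\ K\cup\{d\}\succ\{a,b\}.\end{aligned}$$
It has $\chi(Z)=0$, and the following properties.

- In $Z$, candidates $a$ and $b$ score $2+3r\le5$, and members of $K$ score $3+3r$. Candidate $d$ scores $2\Delta+3\ge7$, because $\Delta\ge2$ by (12). So $L(Z)=\{a,b\}$.
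- In $Z-a$, candidates $b$ and $d$ score 5, and members of $K$ score 6. So $L(Z-a)=\{b,d\}$.
- In any restriction of $Z$ to $d$ and a nonempty subset of $K$, candidate $d$ leads every other candidate by at least $4-3=1$.

For small rational $\varepsilon>0$, the profile $Z+\varepsilon W$ therefore eliminates $a$, then eliminates $b$, and finally elects $d$. But it has $\chi>0$, a contradiction.

**Step 5: if $\kappa=0$, then level $m$ is a doubling level.** By Step 3, it remains to find the weights $w_\tau$ of the types whose top class is a singleton, and to show that $r\ge0$. We read these off from (1).

Placing $b$ alone at the top gives $w_\tau\le2$. Now place $a$ alone at the top, $d$ in the second class, and $b$ in the last class. This gives $w_\tau\ge2$ if $\tau$ has at least three classes, and $w_\tau\ge1$ if it has two. The ballot with top class $C\setminus\{b\}$ gives $r\ge0$.

So level $m$ is as in Table 2, and level $m-1$ is an approval level by Step 3. This completes the induction. ∎
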